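\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{disk}{Disk theorem}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UIHPQ}{\textup{\textsf{UIHPQ}}}
\newcommand{\BHP}{\textup{\textsf{BHP}}}
\newcommand{\BD}{\textup{\textsf{BD}}}
\newcommand{\q}{\mathsf q}
\newcommand{\br}{\mathsf b}
\newcommand{\uX}{\underline X}
\newcommand{\vd}{v^{\bullet}}
\newcommand{\muw}{\mu_\circ}
\newcommand{\mub}{\mu_\bullet}
\newcommand{\tod}{\xrightarrow{(d)}}

\begin{document}

\title{Closing the boundary of half-planar\\ quadrangulations with skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baur and Richier proved that the half-planar quadrangulations with skewness
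$\UIHPQ_p$ rescale to the Brownian half-planes $\BHP_\theta$ when $p$ tends
to $1/2$ at the right speed. We give a short proof, which is the same for all
$\theta\geq0$. We cut the boundary at the last place, within a given distance
of the root, where its left and right labels agree, and we close it up. This
turns the $\UIHPQ_p$ exactly into a uniform quadrangulation of random size,
and $\BHP_\theta$ exactly into a Brownian disk of random size. The theorem
then follows from the convergence of finite quadrangulations to the Brownian
disk. The same operation gives the looptree description of the $\UIHPQ_p$ for
$p<1/2$.
\end{abstract}

\noindent{\bf Key words:} Half-planar quadrangulation, Brownian half-plane,
Brownian disk, arcsine law, looptree.\newline
{\bf Subject Classification:} 05C80; 60F05; 60J80.

\tableofcontents

\section{Introduction}

\subsection{Overview}
The uniform infinite half-planar quadrangulation with skewness $p\in[0,1/2]$,
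or $\UIHPQ_p$, was introduced by Baur and Richier~\cite{BaRi}. It is encoded
by a two-sided simple random walk which carries labeled Galton-Watson trees,
and these trees are critical when $p=1/2$. The main theorem of~\cite{BaRi}
identifies the near-critical scaling limits of these maps as the Brownian
half-planes $\BHP_\theta$ of Baur, Miermont and Ray~\cite{BaMiRa}. Our aim is
to give a simpler proof of this theorem.

The existing proof has two stages. The first is the critical case
$\UIHPQ_{1/2}\to\BHP_0$. It was deduced in~\cite{BaMiRa}, and independently
by Gwynne and Miller~\cite{GwMi}, from the theorem of Bettinelli and
Miermont~\cite{BeMi} that finite quadrangulations with a boundary converge to
the Brownian disk; see also~\cite{BeMi2}. These deductions use two
approximate couplings, one discrete and one continuous, between a half-plane
and a large disk. The second stage, carried out in~\cite{BaRi}, needs the
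critical convergence to hold jointly with the contour and label functions. It
computes the density of the near-critical contour function with respect to
the critical one and passes to the limit in this density.

We go from the disk to $\BHP_\theta$ in one step. Let $\br$ be the walk of
boundary labels, and let $\tau$ be the last $k\leq K$ such that
$\br(k)=\br(-k)$. Given $\tau$, the piece of $\br$ between $-\tau$ and $\tau$
is a uniform bridge. Given their total size, the trees on this piece form a
uniform forest, whatever the value of $p$. So the piece encodes
\emph{exactly} a uniform finite quadrangulation. In the same way, a piece of
$\BHP_\theta$ encodes exactly a Brownian disk. The skewness only affects the
law of the area, which is a hitting time of a random walk or of a Brownian
motion. The convergence of the closed pieces thus comes down to that of two
real random variables, their perimeter and their area.

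The only scaling limit of maps that we use is the convergence to the Brownian
disk. This is a deep theorem, on which the earlier proofs rest as well. We do
not use the case $\theta=0$, or any lemma of~\cite{BaRi} or~\cite{BaMiRa}. We
need no total variation estimate, no local limit theorem, no limit of
densities and no convergence of label functions.

If $K$ is taken to be geometric, the closed map is a pointed Boltzmann
quadrangulation. This leads to a short proof of the other principal result
of~\cite{BaRi}, the tree structure of the $\UIHPQ_p$ for $p<1/2$. The proof
in~\cite{BaRi}, extended to general weights by Richier~\cite{Ri}, uses
enumeration results and Stephenson's limit theorem for conditioned two-type
trees~\cite{St}. Ours uses neither.

Several ingredients are borrowed. Comparing balls in a non-compact Brownian
surface with balls in a compact one goes back to Curien and
Le~Gall~\cite{CuLG}. Our Lemma~\ref{lem:local} is a version of the ``cactus
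bound'' argument used there and in~\cite{BaMiRa,GwMi,BaRi}. Boltzmann disks
are treated as mixtures of disks of fixed area in~\cite{BeMi}, and the link
between pointed Boltzmann maps and the trees of the $\UIHPQ_p$ is used
in~\cite{BaRi}. The bridge before the last zero is due to L\'evy.
Section~\ref{sec:struct} uses the decomposition into simple components
of~\cite{BoGu,CuKo,BaRi} and the usual size-biasing along a
spine~\cite{LyPePe}. Our contribution is the cut at $\tau$, of which we know
no earlier use for maps, and the resulting proofs.

\bigskip
\noindent{\bf Structure of the paper}\newline
Section~\ref{sec:results} states the two theorems. Sections~\ref{sec:cont}
and~\ref{sec:disc} recall the continuous and discrete models and the results
that we quote. Section~\ref{sec:limit} contains the whole proof of the scaling
limit, and Section~\ref{sec:struct} that of the tree structure.

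\subsection{Notation and conventions}
\subsubsection{Quadrangulations}
A quadrangulation with a boundary is a planar map whose faces have degree
four, apart from an outer face. It is rooted at an oriented edge with the
outer face on its right. For a finite such map $\q$, we write $N(\q)$ for the
number of inner faces and $2\sigma(\q)$ for the degree of the outer face. By
Euler's formula, $\q$ has $N(\q)+\sigma(\q)+1$ vertices. The map with a single
vertex is allowed. The map with a single edge is considered to have a simple
boundary, of length $2$. We let $Q_N^\sigma$ be uniform among quadrangulations
with parameters $N$ and $\sigma$. Throughout,
\[
g_p=\frac{p(1-p)}3,\qquad z_p=\frac{1-p}4,\qquad u_j=4^{-j}\binom{2j}{j}.
\]

\subsubsection{Balls}
\label{sec:balls}
A map is viewed as its vertex set with the graph distance, pointed at the
root vertex. For a pointed metric space $E$, we write $B_r(E)$ for the closed
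ball around the base point, with the restricted metric, and $c\cdot E$ for $E$
with distances multiplied by $c$. As in~\cite{BaRi}, local Gromov-Hausdorff
convergence in law means that for each $r>0$ the balls $B_r$ converge in law
for the pointed Gromov-Hausdorff distance.

For finite maps $Q_n$, a compact space $E$ and $a_n\to\infty$, we will use the
standard implication
\begin{equation}\label{eq:balls}
a_n^{-1}\cdot Q_n\tod E\quad\Longrightarrow\quad
B_r(a_n^{-1}\cdot Q_n)\tod B_r(E).
\end{equation}
Indeed, turning edges into segments moves the space and the ball by at most
$a_n^{-1}$. Compact geodesic spaces form a closed set
\cite[Section 7.5]{BuBuIv}, and $B_r$ is continuous on this set: a
correspondence of distortion $\delta$ matches each point of one ball with a
point within distance $\delta$ of the other ball.

\section{Statements of the results}
\label{sec:results}

\subsection{Scaling limits}
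The following is Theorem 2 of~\cite{BaRi}.

\begin{thm}\label{thm:limit}
Let $\theta\geq0$, let $a_n\to\infty$ be positive reals, and let
$p_n\in[0,1/2]$ satisfy
\[
p_n=\frac12\Big(1-\frac{2\theta}{3a_n^2}\Big)+o(a_n^{-2}).
\]
Then $a_n^{-1}\cdot\UIHPQ_{p_n}$ converges in law to $\BHP_\theta$ in the
local Gromov-Hausdorff topology.
\end{thm}

\subsection{Tree structure}
Fix $0\leq p<1/2$. Give a finite quadrangulation the weight
$w(\q)=g_p^{N(\q)}z_p^{\sigma(\q)}$, and let $F=\sum_\q w(\q)$. Let
$\widehat F_k$ be the sum of $g_p^{N(\q)}$ over quadrangulations with a simple
boundary of length $2k$. For $j\geq0$ and $k\geq1$, set
\[
\muw(j)=\frac1F\Big(1-\frac1F\Big)^j,\qquad
\mub(2k-1)=\frac{(z_pF^2)^k\,\widehat F_k}{F-1},
\]
and let $\mub$ vanish on even integers.

In the two-type Galton-Watson tree, vertices at even height are white and
reproduce according to $\muw$. The other vertices are black and reproduce
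according to $\mub$. Kesten's version of this tree has an infinite spine
starting at the root. The vertices of the spine reproduce according to the
size-biased laws, and the spine continues through a uniformly chosen child.

The \emph{filled looptree} of either tree is obtained by replacing each black
vertex of degree $2k$ with an independent quadrangulation with a simple
boundary of length $2k$, chosen with probability $g_p^{N(\q)}/\widehat F_k$.
Its boundary passes through the $2k$ white neighbors in cyclic order, with its
root vertex at the parent. The root edge of the whole map is that of the first
quadrangulation at the origin. The following is Theorem 4 of~\cite{BaRi}.

\begin{thm}\label{thm:tree}
Let $0\leq p<1/2$. Then $F<\infty$, and $\muw,\mub$ are probability measures
whose means satisfy $m_\circ m_\bullet=1$. The filled looptree of the
associated Kesten tree has the law of the $\UIHPQ_p$.
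\end{thm}

\section{Brownian half-planes and disks}
\label{sec:cont}

\subsection{Definitions}
Both spaces are built from two independent processes, a contour process $X$
and a boundary label process $\gamma$. Write $\uX_t=\inf_{s\leq t}X_s$, and
call $-\uX_t$ the \emph{position} of the time $t$. Given $(X,\gamma)$, let $Z$
be the continuous centered Gaussian process with covariance
$\min_{[s,t]}(X-\uX)$ for $s\leq t$. The \emph{label} of $t$ is
\[
W_t=Z_t+\gamma_{-\uX_t}.
\]
For $s\leq t$, write $s\sim t$ if $X_s=X_t=\min_{[s,t]}X$. Equivalent times
have the same position. Almost surely, they also have the same label, and $Z$
vanishes wherever $X=\uX$. These are standard properties of the Brownian snake
\cite{LG,BeMi}.

A \emph{move} goes from one endpoint $s$ of a compact interval $I$ of times to
the other endpoint $t$. We say that it \emph{sweeps} $I$, and its \emph{cost}
is $W_s+W_t-2\min_IW$. A \emph{chain} is a finite sequence of moves, each
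starting at a time equivalent to the end of the previous one. The infimum of
the total costs of chains between two times is a pseudo-metric. We take the
quotient metric space and point it at the class of $0$.

\begin{itemize}
\item For $\BHP_\theta$, the times form the line $\R$. The process
$(X_t)_{t\geq0}$ is a Brownian motion with drift $-\theta$, and
$X_{-t}=B_t-2\inf_{[0,t]}B$ for an independent copy $B$ of it. The process
$\gamma$ is $\sqrt3$ times a two-sided Brownian motion.
\item For the Brownian disk $\BD_{A,L}$ of area $A$ and perimeter $L$, the
process $X$ is a Brownian motion on $[0,A]$ conditioned to first hit $-L$ at
time $A$. The process $\gamma$ is $\sqrt3$ times a Brownian bridge of duration
$L$. The times $0$ and $A$ are identified, and a move may sweep any arc of the
resulting circle.
\end{itemize}

In the half-plane, the position of $-t\leq0$ is $\inf_{[0,t]}B$. The position
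is therefore a continuous non-decreasing function from $\R$ onto $\R$. For
$x<0<y$, the times with position in $(x,y)$ form an open interval. At its
endpoints $X=\uX$, so their labels are $\gamma_x$ and $\gamma_y$.

\subsection{Quoted results}
\begin{disk}
Let $A,L\in(0,\infty)$ and $a_n\to\infty$. If $2\sigma_n/(3a_n^2)\to L$ and
$8N_n/(9a_n^4)\to A$, then
$a_n^{-1}\cdot Q_{N_n}^{\sigma_n}\tod\BD_{A,L}$ for the pointed
Gromov-Hausdorff distance.
\end{disk}

This is \cite[Theorem 1]{BeMi}, combined with the scaling relation
$\BD_{A,L}=_dA^{1/4}\cdot\BD_{1,L/\sqrt A}$. The version which keeps track of
the root is contained in \cite[Theorem 4.1]{GwMi}.

We also need three classical facts. Below, $B$ is a Brownian motion with drift
$-\theta\leq 0$, and $T_\ell$ is its hitting time of $-\ell<0$.
\begin{enumerate}
\item[(F1)] Let $G$ be the last zero before time $K$ of a driftless Brownian
motion. Then $G/K$ has the arcsine law, and given $G$, the path on $[0,G]$ is
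a Brownian bridge (L\'evy; see \cite[Chapters III and XII]{ReYo}).
\item[(F2)] The law of $B$ stopped at $T_\ell$ has density
$\exp(\theta\ell-\theta^2T_\ell/2)$ with respect to the case $\theta=0$
(Cameron-Martin). In particular, its conditional law given $T_\ell$ does not
depend on $\theta$.
\item[(F3)] Let $R_t=B_t-2\inf_{[0,t]}B$. Then
$(R_{T_\ell-t}-\ell)_{0\leq t\leq T_\ell}$ has the law of $B$ stopped at
$T_\ell$.
\end{enumerate}
For $\theta=0$, (F3) combines Pitman's theorem with Williams' time reversal
\cite[Theorem VI.3.5 and Corollary VII.4.6]{ReYo}, since $T_\ell$ is the last
visit of $R$ to $\ell$. The transformation preserves the duration of the path,
so (F2) extends it to all $\theta$.

\section{Construction of the $\UIHPQ_p$}
\label{sec:disc}

\subsection{The encoding}
We recall the Bouttier-Di Francesco-Guitter mapping~\cite{BoDFGu,Be}. Let
$\br$ be a path with steps $\pm1$ and $\br(0)=0$. It is either a bridge of
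length $2\sigma$, indexed cyclically, or a path indexed by $\Z$ and unbounded
below in both directions. An index $j$ is a \emph{down-step} if
$\br(j+1)=\br(j)-1$. At each down-step $j$ we attach a finite plane tree with
integer labels. Its root has label $\br(j)$, and labels change by at most $1$
along edges.

List the corners of the trees in contour order, beginning the count at $0$
with the first tree at an index $j\geq0$. A tree with $e$ edges contributes
$2e+1$ corners, of which the first and the last are at its root. We call
corners \emph{times}. The \emph{position} of a time is the down-step carrying
its tree, and its \emph{label} $W_i$ is that of its vertex. We write $i\sim i'$
if two times belong to the same vertex. Note that $W_{i+1}\geq W_i-1$.

The edges of the map are non-crossing arcs which join each time $i$ to its
successor, the first later time with label $W_i-1$. In the finite case,
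``later'' is meant cyclically, and the times of minimal label are joined to an
extra vertex $\vd$. The boundary edges correspond to the steps of $\br$, and
the root edge is the one given by the step from $0$ to $1$. Its origin is the
vertex at the first time $o\geq0$ with label $0$, or $\vd$ if there is no such
time. In the finite case, this is a bijection from bridges of length $2\sigma$
carrying trees with $N$ edges in total onto pairs $(\q,v)$, where
$\sigma(\q)=\sigma$, $N(\q)=N$ and $v$ is a vertex of $\q$.

Traversing the edge between $i$ and its successor $i'$, in either direction,
will be called a \emph{move} of \emph{cost} $1$ which \emph{sweeps} $[i,i']$.
Paths in the map which avoid $\vd$ are then chains, in the sense of
Section~\ref{sec:cont}.

\subsection{Definition of the $\UIHPQ_p$}
A \emph{$p$-tree} is a Galton-Watson tree with offspring law
$(p^k(1-p))_{k\geq0}$, with independent label increments uniform in
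$\{-1,0,1\}$ along its edges. It equals a given tree with $e$ edges and given
increments with probability
\begin{equation}\label{eq:ptree}
p^e(1-p)^{e+1}3^{-e}=(1-p)\,g_p^e .
\end{equation}
The $\UIHPQ_p$ is the map obtained when $\br$ is a two-sided simple symmetric
random walk and, given $\br$, the trees are independent $p$-trees
\cite[Section 4.3]{BaRi}.

\section{Proof of the limit result}
\label{sec:limit}

\subsection{Closing the boundary}
Consider the $\UIHPQ_p$. For an integer $K\geq0$, let
\[
\tau=\max\{0\leq k\leq K:\br(k)=\br(-k)\}.
\]
Keep the steps of $\br$ between $-\tau$ and $\tau$, with the trees they carry,
and identify $-\tau$ with $\tau$. Read cyclically from $0$, this is a bridge of
length $2\tau$ carrying $\tau$ trees. Let $(Q^\sharp,\vd)$ be the pointed
quadrangulation which it encodes. If $\tau=0$, this is the single vertex.

\begin{lemma}\label{lem:disc}
If $(\q,v)$ is a pointed quadrangulation with $\sigma(\q)=\sigma\leq K$ and
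$N(\q)=N$, then
\begin{equation}\label{eq:exact}
\P\big((Q^\sharp,\vd)=(\q,v)\big)=u_{K-\sigma}\,z_p^\sigma g_p^N .
\end{equation}
In particular, given $\tau=\sigma$ and $N(Q^\sharp)=N$, the map $Q^\sharp$ has
the law of $Q_N^\sigma$. Moreover, $\P(\tau=\sigma)=u_\sigma u_{K-\sigma}$.
\end{lemma}

\begin{proof}
The event requires three things. First, the $2\sigma$ steps of $\br$ between
$-\sigma$ and $\sigma$ take prescribed values, of sum zero. This has
probability $4^{-\sigma}$. Second, $\br(k)-\br(-k)\neq0$ for $\sigma<k\leq K$.
This says that a simple random walk, made of the next $2(K-\sigma)$ steps, does
not return to zero, which has probability $u_{K-\sigma}$
\cite[Section III.3]{Fe}. Third, the $\sigma$ trees take prescribed values,
which by~\eqref{eq:ptree} has probability $(1-p)^\sigma g_p^N$. This
proves~\eqref{eq:exact}.

Uniformity follows because the number of choices for $v$ depends only on $N$
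and $\sigma$. The law of $\tau$ follows by summing the first two factors over
the $\binom{2\sigma}{\sigma}$ bridges.
\end{proof}

Now consider $\BHP_\theta$. For a real $K>0$, let
\[
\tau=\max\{0\leq x\leq K:\gamma_x=\gamma_{-x}\}.
\]
Let $(U,T)$ be the interval of times with position in $(-\tau,\tau)$, and put
$A=T-U$. Since $W_U=W_T$, we may identify $U$ with $T$ and obtain a labeled
circle. We keep the relation $\sim$ and allow moves along all arcs of the
circle. Call the resulting pointed metric space $D^\sharp$.

\begin{lemma}\label{lem:cont}
The variable $\tau/K$ has the arcsine law. Given $\tau$, the variable $A$ is
distributed as the hitting time of $-2\tau$ by a Brownian motion with drift
$-\theta$. Given $(\tau,A)$, the space $D^\sharp$ has the law of
$\BD_{A,2\tau}$.
\end{lemma}

\begin{proof}
The processes $\gamma_x-\gamma_{-x}$ and $\gamma_x+\gamma_{-x}$, $x\geq0$, are
independent multiples of Brownian motion. Apply (F1) to the first one. It shows
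that $\tau/K$ has the arcsine law, and that given $\tau=\ell$, the restriction
of $\gamma$ to $[-\ell,\ell]$ has its original law conditioned on
$\gamma_\ell=\gamma_{-\ell}$.

We work given $\tau=\ell$, which does not affect the law of $(X,Z)$. Reading
the circle from $0$, set
\[
\gamma^\sharp_x=\begin{cases}\gamma_x,&0\leq x\leq\ell,\\
\gamma_{x-2\ell},&\ell\leq x\leq2\ell,\end{cases}
\qquad
X^\sharp_t=\begin{cases}X_t,&0\leq t\leq T,\\
X_{t-A}-2\ell,&T\leq t\leq A.\end{cases}
\]
The increments of $\gamma^\sharp$ are those of $\gamma$ on $[-\ell,\ell]$ with
the two halves exchanged. So $\gamma^\sharp$ is $\sqrt3$ times a Brownian
bridge of duration $2\ell$. The time $-U$ is the hitting time of $-\ell$ by
$B$. By (F3), $X^\sharp$ is therefore the concatenation of two independent
Brownian motions with drift $-\theta$, each run until it has decreased by
$\ell$. It is thus such a motion stopped on hitting $-2\ell$, which gives the
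law of $A$. By (F2), given $A$, it is the contour process of $\BD_{A,2\ell}$.

It remains to match the labels and the relation $\sim$. The running infimum of
$X^\sharp$ is obtained from $\uX$ by the same shifts that define $X^\sharp$.
Hence $X^\sharp-\uX^\sharp$ is $X-\uX$ read from $0$ around the circle. As
$X-\uX$ vanishes at $U$, $0$ and $T$, the process $Z$ read in this way has the
covariance required for the disk, and $W$ becomes
$Z+\gamma^\sharp_{-\uX^\sharp}$. Finally, the relations defined by $X$ and by
$X^\sharp$ agree on each of the pieces $[0,T]$ and $(U,0)$. Neither relation
links the two pieces, because their positions differ.
\end{proof}

\subsection{Closing does not change the balls}
The next lemma is deterministic and covers both models. A \emph{barrier of
depth $R>0$} is a pair of positions $x<0\leq y$ at which the boundary label,
$\br$ or $\gamma$, is less than $-R$. In the discrete case, $x$ and $y$ must be
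down-steps. The \emph{width} of the barrier is $\max(|x|,y)$. Almost surely,
barriers of every depth exist.

\begin{lemma}\label{lem:local}
Suppose that there is a barrier of depth $3r$ and of width less than $\tau$.
Then the balls $B_r$ in the half-plane and in its closed version are isometric
as pointed spaces. In the discrete case, if $r\geq1$, the submaps spanned by
these balls are equal as rooted planar maps.
\end{lemma}

\begin{proof}
Let $J$ be the set of times with position strictly between $x$ and $y$. In both
spaces, $J$ is an interval and a union of equivalence classes. It is bordered
by two times $t_-$ and $t_+$, whose labels are the boundary labels at $x$ and
$y$. Choose $R>3r$ with $W_{t_\pm}<-R$. The root time has label $0$ and belongs
to $J$. In the discrete case this holds because $W_0\geq0>W_{t_+}$ and labels
decrease by at most $1$ at each step.

In either model, a move of cost $c$ from $s$ which sweeps $I$ satisfies
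\[
\min_IW\geq W_s-c .
\]
By induction, a chain from the root of cost at most $R$ sweeps only labels that
are at least $-R$. It never sweeps $t_-$ or $t_+$, so it stays in $J$ and
sweeps only subintervals of $J$. In $Q^\sharp$, it cannot reach a time of
minimal label either, so the edges leading to $\vd$ play no role. The moves
sweeping subintervals of $J$, their costs, and the relation $\sim$ on $J$ are
the same in both spaces. Hence the two spaces have the same chains of cost at
most $R$ from the root.

These chains determine $B_r$ and its metric. Indeed, two points of $B_r$ are at
distance at most $2r$. A nearly optimal chain from the root to the first point,
followed by a nearly optimal chain to the second, costs less than $R$.

In the discrete case with $r\geq1$, each edge between vertices of $B_r$ lies on
a chain from the root of cost at most $r+1\leq R$. It is therefore an arc over
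a subinterval of $J$, and these arcs are drawn and rooted in the same way in
both maps.
\end{proof}

In particular, every ball of $\BHP_\theta$ is a ball of the disk $D^\sharp$
once $K$ is large enough, and is therefore compact.

\subsection{Convergence to $\BHP_\theta$}
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $r>0$ and $K>0$. Close $\BHP_\theta$ with parameter $K$, obtaining $\tau$,
$A$ and $D^\sharp$. Close the $\UIHPQ_{p_n}$ with parameter
$\lfloor3Ka_n^2\rfloor$, obtaining $\tau_n$ and a map $Q_n^\sharp$ with $N_n$
inner faces.

\medskip\noindent\emph{Perimeter and area.}
By Lemma~\ref{lem:disc}, $\tau_n$ has the discrete arcsine law, so
$\tau_n/(3a_n^2)\tod\tau$ \cite[Section III.4]{Fe}. Given $\tau_n$, the closed
forest consists of $\tau_n$ independent $p_n$-trees. By the contour encoding of
these trees, $2N_n+\tau_n$ is distributed as the hitting time of $-\tau_n$ by
an independent walk $S_n$, whose steps are $+1$ with probability $p_n$ and $-1$
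otherwise. Since $\frac32a_n^2(2p_n-1)\to-\theta$, Donsker's theorem shows that
\[
\Big(\frac{2}{3a_n^2}\,S_n\big(\lfloor\tfrac94a_n^4t\rfloor\big)\Big)_{t\geq0}
\]
converges to a Brownian motion with drift $-\theta$. The hitting time of a
negative level is finite and almost surely continuous in the level and in this
limiting path. As $\tau_n=O(a_n^2)$, we obtain from Lemma~\ref{lem:cont}
\begin{equation}\label{eq:sizes}
\Big(\frac{2\tau_n}{3a_n^2},\frac{8N_n}{9a_n^4}\Big)\tod(2\tau,A).
\end{equation}

\noindent\emph{The closed spaces.}
Both coordinates of the limit are almost surely in $(0,\infty)$. By Skorokhod's
representation theorem, we may assume that~\eqref{eq:sizes} holds almost
surely. Given these sizes, $Q_n^\sharp$ is uniform by Lemma~\ref{lem:disc}, and
$D^\sharp$ is a Brownian disk by Lemma~\ref{lem:cont}. The disk theorem and
dominated convergence give $a_n^{-1}\cdot Q_n^\sharp\tod D^\sharp$.
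By~\eqref{eq:balls},
\begin{equation}\label{eq:closed}
B_r(a_n^{-1}\cdot Q_n^\sharp)\tod B_r(D^\sharp).
\end{equation}

\noindent\emph{Letting $K\to\infty$.}
Let $h_-<0<h_+$ be the indices closest to $0$ at which $\br<-3ra_n-1$. The
largest down-step to the left of $h_-$ and the down-step $h_+-1$ form a barrier
of depth $3ra_n$. Let $\omega_n$ be its width. The variables $h_\pm/a_n^2$ are
tight, and the distance from $h_-$ to that down-step is geometric. Hence
$(\omega_n/a_n^2)_n$ is tight. Let $\omega<\infty$ be the width of a barrier of
depth $3r$ for $\gamma$. Neither $\omega_n$ nor $\omega$ depends on $K$,
whereas $\tau/K$ has the arcsine law and $\tau_n/(3a_n^2)\tod\tau$. Therefore
\[
\varepsilon_K:=\limsup_{n\to\infty}\P(\omega_n\geq\tau_n)+\P(\omega\geq\tau)
\longrightarrow0\qquad\text{as }K\to\infty .
\]
For a bounded continuous function $f$ of pointed compact metric spaces,
Lemma~\ref{lem:local} and~\eqref{eq:closed} give
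\[
\limsup_{n\to\infty}\Big|\E f\big(B_r(a_n^{-1}\cdot\UIHPQ_{p_n})\big)
-\E f\big(B_r(\BHP_\theta)\big)\Big|\leq2\|f\|_\infty\,\varepsilon_K .
\]
The left-hand side does not depend on $K$, so it is zero.
\end{proof}

\section{Proof of the structural result}
\label{sec:struct}
We fix $0\leq p<1/2$. We first decompose finite maps along a spine, and then
transfer the decomposition to the $\UIHPQ_p$ by closing its boundary.

\subsection{Petals and blocks}
Let $V_\sigma$ be one plus the total number of vertices in $\sigma$ independent
$p$-trees. Then $V_\sigma\geq1+\sigma$ and $\E[V_\sigma]=1+m\sigma$, where
$m=(1-p)/(1-2p)$. By~\eqref{eq:ptree} and the bijection of
Section~\ref{sec:disc}, the maps with $\sigma(\q)=\sigma$ have total weight
$u_\sigma\E[1/V_\sigma]$. This is at most $u_\sigma/(1+\sigma)$, and by
Jensen's inequality it is at least $u_\sigma/(1+m\sigma)$.

The boundary of such a map is a tree of $c\leq\sigma$ cycles, where an edge
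with the outer face on both sides counts as a cycle of length $2$. Its number
of vertices is thus $\#V(\partial\q)=2\sigma-c+1\geq\sigma+1$. Since
$u_\sigma\sim(\pi\sigma)^{-1/2}$, we conclude that
\begin{equation}\label{eq:sums}
F<\infty,\qquad\sum_\q w(\q)\,\#V(\partial\q)=\infty .
\end{equation}

Splitting a quadrangulation at its root vertex gives a finite sequence of
\emph{petals}, starting with the one which contains the root edge. A petal
consists of a \emph{core}, which is a quadrangulation with a simple boundary of
some length $2k\geq2$, and of an arbitrary rooted quadrangulation attached at
each of the $2k-1$ non-root boundary vertices of the core. Weights multiply in
this decomposition. As $F$ is the sum of the powers of the total weight of
petals,
\[
\sum_{k\geq1}z_p^k\widehat F_kF^{2k-1}=1-\frac1F .
\]
This says that $\mub$ is a probability measure. Under the law $w/F$, the number
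of petals has law $\muw$, and the petals are independent. The core of a petal
has $2k-1$ non-root boundary vertices with probability $\mub(2k-1)$. Given $k$,
it has law $g_p^{N(\cdot)}/\widehat F_k$, and the attached maps are independent
with law $w/F$. In other words, $w/F$ is the law of the filled looptree of the
unconditioned two-type Galton-Watson tree.

A \emph{block} is a quadrangulation with a chosen petal and a chosen non-root
boundary vertex of the core of this petal, at which nothing is attached. We
call this vertex the \emph{exit}. A block has the weight of its underlying map.
The petals before and after the chosen one each contribute a factor $F$, so the
total weight of blocks is
\[
M=F^2\sum_{k\geq1}(2k-1)z_p^k\widehat F_kF^{2k-2}=(F-1)m_\bullet
=m_\circ m_\bullet .
\]

For a block $\beta$ and a pointed map $(\q,v)$, let $\beta\cdot(\q,v)$ be the
pointed map obtained by attaching $\q$ at the exit of $\beta$. Weights multiply
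and perimeters add. The operation is injective: the chosen petal is the one
containing $v$, and the exit is the vertex of its core whose attached map
contains $v$.

Iterating this description, a map pointed at a boundary vertex can be written
in exactly one way as $\beta_1\cdots\beta_h\cdot(\q,\rho)$, where $h\geq0$ and
$\rho$ is the root vertex of $\q$. The second sum in~\eqref{eq:sums} is
therefore $F\sum_{h\geq0}M^h$. Hence $M\geq1$.

\subsection{The spine of the $\UIHPQ_p$}
\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\lambda\in(0,1)$. Close the $\UIHPQ_p$ with an independent parameter $K$
such that $\P(K=k)=(1-\lambda)\lambda^k$ for $k\geq0$. Write
$w_\lambda(\q)=\lambda^{\sigma(\q)}w(\q)$. Since
$\sum_ju_j\lambda^j=(1-\lambda)^{-1/2}$, Lemma~\ref{lem:disc} gives
\[
\P\big((Q^\sharp,\vd)=(\q,v)\big)=\sqrt{1-\lambda}\;w_\lambda(\q),\qquad
\P(\tau=\sigma)=\sqrt{1-\lambda}\;\lambda^\sigma u_\sigma .
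\]
Fix blocks $\beta_1,\dots,\beta_h$. Summing the first identity over the
remainder of the map, we obtain
\begin{equation}\label{eq:blocks}
\P\big((Q^\sharp,\vd)=\beta_1\cdots\beta_h\cdot(\q,v)
\text{ for some }(\q,v)\big)=\prod_{i=1}^hw_\lambda(\beta_i).
\end{equation}
By injectivity, these events are disjoint for distinct $h$-tuples. Taking $h=1$
and letting $\lambda\uparrow1$ gives $M\leq1$. Thus $m_\circ m_\bullet=M=1$,
and $w$ is a probability measure on blocks.

Let $Q_\infty$ be the concatenation of infinitely many independent blocks with
law $w$. By~\eqref{eq:blocks}, as $\lambda\uparrow1$, the first $h$ blocks of
$(Q^\sharp,\vd)$ exist with probability tending to one, and they converge in
law to those of $Q_\infty$. They determine the submap spanned by $B_r$ for
$r<h$, because the $h$th exit is at distance at least $h$ from the root. On the
other hand, $\tau\to\infty$ in probability. By Lemma~\ref{lem:local}, this
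submap is then the same in $Q^\sharp$ and in the $\UIHPQ_p$ with probability
tending to one. As $r$ is arbitrary, the $\UIHPQ_p$ has the law of $Q_\infty$.

It remains to read off the law of a block under $w$. The numbers of petals
before and after the chosen one are independent with law $\muw$. So there are
$j$ petals in all with probability $jF^{-2}(1-1/F)^{j-1}=j\muw(j)/m_\circ$, and
the chosen petal is uniform among them. Its core has $2k-1$ non-root boundary
vertices with probability
\[
(2k-1)(z_pF^2)^k\widehat F_k=\frac{(2k-1)\mub(2k-1)}{m_\bullet},
\]
and the exit is uniform among them. Given these choices, the core, the other
petals and the attached maps are independent, with the same laws as in the
unconditioned tree. These are the rules for two consecutive generations on the
spine of Kesten's tree. Hence $Q_\infty$ is its filled looptree.
\end{proof}

\end{document}
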